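# Maximal subbundles on curves: monodromy, irreducibility and Chern numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holla counted the maximal subbundles of a general vector bundle on a curve of genus at least two, when they are finite in number. We prove that in every rank their monodromy group is the full symmetric group. When they are not finite in number, we prove that they form an irreducible variety, which answers a question of Holla. Both statements remain true after imposing arbitrary Schubert conditions. We also extend Holla's formula to one for all Chern numbers of these varieties.

## 1. Introduction

Let $C$ be a smooth projective complex curve of genus $g\ge2$, and put $\bar g=g-1$. Let $E$ be a vector bundle of rank $r$ and degree $d$, and let $0<k<r$. The scheme $\mathrm{Quot}^{k,e}(E)$ of subsheaves of rank $k$ and degree $e$ has expected dimension
$$\delta=kd-re-k(r-k)\bar g .$$
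For general $E$ it is nonempty exactly when $\delta\ge0$, and it is then smooth of dimension $\delta$; see [Hi], [H]. For $0\le\delta<r$ it is the variety of maximal subbundles of rank $k$.

### Previous results

Throughout, $\rho=(\rho_1,\dots,\rho_k)$ runs over ordered tuples of distinct $r$-th roots of unity. Put
$$\kappa(\rho)=\frac{(-1)^{(k-1)e}\,r^{k\bar g}}{k!}\cdot\frac{(\rho_1\cdots\rho_k)^{-d-\bar g}}{\prod_{i\ne j}(\rho_i-\rho_j)^{\bar g}} .$$
Holla's theorem [H] says that if $\delta=0$, a general $E$ has exactly $m=\sum_\rho\kappa(\rho)$ maximal subbundles of rank $k$.

Marian and Oprea [MO] reproved the underlying Vafa–Intriligator formula by virtual localization and computed further tautological integrals. There are now versions for Lagrangian subbundles [CCH], flags [OSX], K-theory [SZ] and singular curves [D]. Less is known about the geometry behind these numbers.

* **Monodromy.** For $r=2$, trivial determinant and odd $g$, Wilson [W] proved that the $2^g$ maximal line subbundles have monodromy group $S_{2^g}$. His proof uses a 2-transitivity theorem of Ballico.
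* **Irreducibility.** Popa and Roth [PR] proved that $\mathrm{Quot}^{k,e}(E)$ is irreducible for $e\ll0$. Oxbury [O, Conjecture 2.8] conjectured irreducibility for the positive-dimensional varieties of maximal line subbundles of a general bundle. Holla [H, §4 of the arXiv version] asked whether this holds for every $k$. For $k=1$ the problem concerns degeneracy loci on a Jacobian, where the methods of [FL] are available. I know of no answer for general $k$.
* **Chern numbers.** In the same place, Holla proposed computing the Chern numbers of these varieties. In rank two the Euler number is known from work of Thakar; see [W, §1].

### New results

When $\delta=0$, the maximal subbundles form an unramified cover of degree $m$ over a dense open subset of the moduli space of stable bundles.

**Theorem A.** *If $\delta=0$, the monodromy group of this cover is the full symmetric group $S_m$. This holds on every curve of genus $g\ge2$, even with $\det E$ fixed.*

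**Theorem B.** *If $\delta>0$, then $\mathrm{Quot}^{k,e}(E)$ is nonempty and connected for every vector bundle $E$ of rank $r$ and degree $d$. For general $E$ it is smooth and irreducible of dimension $\delta$.*

Now fix distinct points $x_1,\dots,x_s\in C$ and partitions $\lambda_1,\dots,\lambda_s$ in the $k\times(r-k)$ rectangle. Given complete flags in the fibres $E_{x_j}$, let $\Sigma$ be the scheme of subbundles $F\subset E$ of rank $k$ and degree $e$ such that each $F_{x_j}$ lies in the Schubert variety $\Omega_{\lambda_j}$. Put $\delta_\lambda=\delta-\sum_j|\lambda_j|$.

**Theorem C.** *Let $E$ and the flags be general.*

1. *If $\delta_\lambda>0$, then $\Sigma$ is nonempty and irreducible of dimension $\delta_\lambda$.*
2. *If $\delta_\lambda=0$, then $\Sigma$ is nonempty, finite and reduced. Its monodromy group, as $E$ and the flags vary with $\det E$ fixed, is the full symmetric group.*

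Part 2 covers all the problems counted by Holla's twisted Gromov invariants. It contrasts with classical Schubert calculus, where smaller Galois groups occur [V]. The hypothesis $g\ge2$ is needed already in Theorem A. On an elliptic curve, a general bundle of rank 4 and degree 0 is a sum of four line bundles, and the monodromy on its six maximal rank-2 subbundles factors through $S_4$.

The last theorem removes the hypothesis $\delta=0$ from Holla's formula. Let $\Phi(u)\in1+u\mathbb C[[u]]$, and write $\Phi$ also for the associated multiplicative characteristic class. Put $f(u)=u/\Phi(u)$ and
$$Y_i(z)=f(z_i)^r\prod_{j\ne i}\frac{\Phi(z_i-z_j)}{\Phi(z_j-z_i)},\qquad 
H(z)=\det\Big(\frac{\partial\log Y_i}{\partial z_j}\Big)\frac{\prod_i f(z_i)^r}{\prod_{i\ne j}f(z_i-z_j)},$$
where $z=(z_1,\dots,z_k)$. Let $z^\rho(t)$ be the unique power series solution of $Y_1=\dots=Y_k=t^r$ with $z_i=\rho_it+O(t^2)$. Let $\mathcal F_x$ be the restriction of the universal subsheaf to a point $x\in C$.

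**Theorem D.** *Let $\delta\ge0$ and let $E$ be general. For every symmetric polynomial $P$, evaluated on the left at the Chern roots of $\mathcal F_x^*$,*
$$\int_{\mathrm{Quot}^{k,e}(E)}P(\mathcal F_x^*)\,\Phi(T_{\mathrm{Quot}})=\frac{(-1)^{(k-1)e}}{k!}\,[t^{-re}]\sum_\rho\Big(P(z)\,H(z)^{\bar g}\prod_if(z_i)^{-d}\Big)\Big|_{z=z^\rho(t)} .$$
*In particular, if $\delta=1$, the maximal subbundles form a smooth irreducible curve of genus*
$$1+\frac{\bar g\,\big(k(r-k)+1\big)}{r}\sum_\rho\kappa(\rho)\,(\rho_1+\dots+\rho_k).$$

Here $[t^n]$ denotes the coefficient of $t^n$. Varying $\Phi$ gives all Chern numbers, and the case $\delta=0$, $P=1$ is Holla's formula.

### Method

The main step is Proposition 2, which describes in codimension one the pairs of bundles with $\mathrm{Ext}^1(F,Q)\ne0$. It refines the dimension counts used for general pairs by Hirschowitz [Hi] and, for quivers, by Schofield [S]. It controls the branching of the relative Quot scheme over a simply connected parameter space, and Theorems A–C follow.

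The use of nilpotent Higgs fields as conormal vectors goes back to Laumon [L], and appears in rank two in [W]. Theorem D is proved by the localization method of [MO]. Sums over Bethe-type equations of this kind also appear in [SZ] and [OSX].

## 2. Preliminaries

Let $\mathcal C\to C$ be the root stack of order $r$ at $x_1,\dots,x_s$, with canonical bundle $\omega$. For Theorems A and B one takes $s=0$, so that $\mathcal C=C$. "Very general" means outside a countable union of proper closed subsets. We use the following standard facts.

**Bundles.** A vector bundle $A$ on $\mathcal C$ is the same as a bundle $|A|$ on $C$ with filtrations
$$|A|_{x_j}=A_j^0\supseteq A_j^1\supseteq\dots\supseteq A_j^r=0;$$
see [B]. Morphisms preserve the filtrations. Subbundles and quotient bundles carry the induced filtrations.

The *type* of $A$ consists of its rank $r_A$, the degree $d_A$ of $|A|$, and the multiplicities $a_{j,p}=\dim A_j^p/A_j^{p+1}$. It is additive in exact sequences of bundles. The stack $\mathrm{Bun}_\alpha$ of bundles of type $\alpha$ is smooth and irreducible. So is the stack $\mathrm{Bun}_{\alpha,\Lambda}$ of those equipped with an isomorphism $\det|A|\cong\Lambda$.

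Write $\chi(A,B)=\dim\mathrm{Hom}(A,B)-\dim\mathrm{Ext}^1(A,B)$. Riemann–Roch for the sheaf of filtered maps gives
$$\chi(A,B)=r_Ad_B-r_Bd_A-r_Ar_B\,\bar g-\sum_j\sum_{p>q}a_{j,p}b_{j,q}.\tag{1}$$

**Sheaves.** On $\mathcal C$, torsion-free coherent sheaves are locally free, $\mathrm{Ext}^2$ vanishes, and Serre duality reads $\mathrm{Ext}^1(A,B)^*=\mathrm{Hom}(B,A\otimes\omega)$. Relative Quot schemes exist, and are proper once the numerical invariants are fixed [OS].

If $I\subset I'$ are bundles of equal rank and $A$ is a bundle, then
$$\chi(A,I)\le\chi(A,I'),\qquad \chi(I',A)\le\chi(I,A).\tag{2}$$
Indeed, the corresponding maps of Hom sheaves are injective with torsion cokernel.

**Extensions.** The stack $\mathrm{Coh}$ of coherent sheaves is smooth, of dimension $-\chi(A,A)$ at $A$. The stack of exact sequences $0\to A\to V\to B\to0$ is smooth over $\mathrm{Coh}\times\mathrm{Coh}$ via $(A,B)$, with irreducible fibres $[\mathrm{Ext}^1(B,A)/\mathrm{Hom}(B,A)]$. Its dimension is therefore
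$$-\chi(V,V)+\chi(A,B).\tag{3}$$
The map remembering only $V$ is representable, and it is smooth wherever $\mathrm{Ext}^1(A,B)=0$. From (3) we get:

$(*)$ *The bundles $V$ that are extensions of $B$ by $A$, with $A$ and $B$ bundles of given types, form a locus of codimension at least $-\chi(A,B)$.*

Dimensions of images under representable maps are computed on smooth charts of finite type.

## 3. Special pairs in codimension one

**Lemma 1.** *If $N,I,R$ are bundles on $\mathcal C$ of positive ranks $n,i,h$, then*
$$i\,\chi(N,R)\ \ge\ h\,\chi(N,I)+n\,\chi(I,R)+nih\,\bar g .$$

*Proof.* At each $x_j$, take independent random indices $p_N,p_I,p_R$ whose distributions are the multiplicities divided by the ranks. By (1),
$$\frac{\chi(N,R)}{nh}-\frac{\chi(N,I)}{ni}-\frac{\chi(I,R)}{ih}=\bar g+\sum_j\big(\Pr(p_N>p_I)+\Pr(p_I>p_R)-\Pr(p_N>p_R)\big).$$
Each summand is nonnegative, because $p_N>p_R$ implies $p_N>p_I$ or $p_I>p_R$. ∎

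**Proposition 2.** *Let $\beta,\gamma$ be types of positive rank with $\chi(\beta,\gamma)\ge0$. Let $W\subset\mathrm{Bun}_\beta\times\mathrm{Bun}_\gamma$ be the closed locus of pairs $(F,Q)$ with $\mathrm{Ext}^1(F,Q)\ne0$. Then $W$ is a proper subset.*

*If $W$ has a component $Z$ of codimension one, then $\chi(\beta,\gamma)=0$. Moreover, for very general $(F,Q)\in Z$, every nonzero map $\varphi:Q\to F\otimes\omega$ is injective or generically surjective.*

*Proof.* Let $Z$ be a component of $W$ of codimension $c\le1$. Take $(F,Q)\in Z$ very general and put $G=F\otimes\omega$. Let $\varphi:Q\to G$ be any nonzero map; one exists by Serre duality. Define the bundles
$$N=\ker\varphi,\qquad I=\operatorname{im}\varphi,\qquad I'=\text{the saturation of $I$ in }G,\qquad R=G/I',$$
of ranks $n,i,i,h$. Put
$$u=\chi(N,I),\qquad v=\chi(I',R),\qquad w=\chi(I,I').$$

There are only countably many types. Hence the pairs admitting a map with these same four types form a locus that meets $Z$ densely, and so has codimension at most $c$. Applying $(*)$ to each of the two factors gives
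$$\max(0,-u)+\max(0,-v)\le c.\tag{4}$$

Next we count triples $(F,Q,\varphi)$ with these types. By (3):

* the inclusions $I\subset I'$ form a stack of dimension $w-\chi(I,I)-\chi(I',I')$;
* choosing $Q\twoheadrightarrow I$ adds $-\chi(Q,Q)+u+\chi(I,I)$;
* choosing $I'\subset G$ adds $-\chi(G,G)+v+\chi(I',I')$.

The triples therefore have dimension $\dim(\mathrm{Bun}_\beta\times\mathrm{Bun}_\gamma)+u+v+w$. Since $\varphi$ can be scaled, the nonempty fibres over pairs have dimension at least one. Thus
$$u+v+w\ge1-c.\tag{5}$$

Put $a=\chi(N,I')-u$. By (2), $a\ge0$ and $\chi(I,R)\ge v$. Serre duality gives
$$-\chi(\beta,\gamma)=\chi(Q,G)=\chi(N,I')+\chi(N,R)+w+\chi(I,R).$$
Combining this with (5),
$$\chi(\beta,\gamma)+a+\chi(N,R)\le c-1\le0.\tag{6}$$

We claim that $N=0$ or $R=0$. Suppose that $n,h>0$. Lemma 1 for $N,I',R$ gives
$$i\,\chi(N,R)\ge hu+nv+nih\,\bar g.\tag{7}$$
By (4), $u,v\ge-1$ and at most one of them is negative. Since $\bar g\ge1$, the right side of (7) is nonnegative. It can vanish only if $i=1$ and $\{u,v\}=\{-1,0\}$. By (6) it does vanish, and also $a=0$.

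Now (5) gives $w\ge1$. The pushforward of $\mathcal Hom(I,I')$ to $C$ is a line bundle of degree $w+\bar g>0$. Its section given by $I\subset I'$ therefore vanishes at some $y\in C$. So the inclusion factors through $I\otimes\mathcal O_C(y)$, and (2) gives
$$a\ge\chi(N,I\otimes\mathcal O_C(y))-\chi(N,I)=n>0.$$
This contradiction proves the claim.

Thus $\varphi$ is injective or generically surjective, and $\chi(N,R)=0$. Finally, (6) forces $c=1$ and $\chi(\beta,\gamma)=0$. ∎

## 4. The Quot scheme over a simply connected base

Let $\alpha$ be the type with rank $r$, degree $d$ and all multiplicities $1$. A bundle of this type is a bundle on $C$ with a complete flag at each $x_j$.

A Schubert cell consists of the $k$-planes whose induced filtration has prescribed multiplicities. So there is a type $\beta$, of rank $k$ and degree $e$, such that the subbundles of type $\beta$ are those with each $F_{x_j}$ in the open cell of $\Omega_{\lambda_j}$. Put $\gamma=\alpha-\beta$. That cell has codimension $|\lambda_j|=\sum_{p>q}\beta_{j,p}\gamma_{j,q}$, so (1) gives
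$$\chi(\beta,\gamma)=\delta_\lambda .$$
We assume $\delta_\lambda\ge0$ and fix a line bundle $\Lambda$ of degree $d$.

### The base

Tensoring with a line bundle does not affect Theorems A–C, so we may assume $d\ge rg$. Consider the extensions
$$0\to\mathcal O_C^{\,r-1}\to V_\xi\to\Lambda\to0,\qquad \xi\in\mathbb A:=H^1(C,\Lambda^{-1})^{r-1}.$$
Let $S_0\subset\mathbb A$ be the open set where $H^1(V_\xi)=0$.

Since $H^1(\Lambda)=0$, the space $H^1(V_\xi)^*=\mathrm{Hom}(V_\xi,K_C)$ consists of those $\eta\in H^0(K_C)^{r-1}$ with $\sum\eta_i\xi_i=0$ in $H^1(K_C\otimes\Lambda^{-1})$. For fixed $\eta\ne0$, this imposes $d-g+1$ independent linear conditions on $\xi$. Hence
$$\operatorname{codim}(\mathbb A\setminus S_0)\ge(d-g+1)-\big((r-1)g-1\big)\ge2,$$
and $S_0$ is simply connected.

The space $S_0$ classifies bundles $V$ with $H^1(V)=0$, together with an isomorphism $\det V\cong\Lambda$ and $r-1$ everywhere independent sections. It is therefore open in a vector bundle, with fibre $H^0(V)^{r-1}$, over an open part of the stack of bundles with determinant $\Lambda$. Every globally generated $V$ with $H^1(V)=0$ and determinant $\Lambda$ occurs, because $r-1$ general sections are everywhere independent. In particular, any prescribed bundle occurs in such a family after a sufficiently positive twist.

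Let $S\to S_0$ be the fibre product of the complete flag bundles at the $x_j$. Then $S$ is a smooth, simply connected variety. The map $S\to\mathrm{Bun}_{\alpha,\Lambda}$ is smooth, and its nonempty fibres are irreducible.

For local arguments we let the determinant vary. Put $J=\mathrm{Pic}^0(C)$ and $\tilde S=S\times J$, and tensor the family with a Poincaré bundle. The map $\tilde S\to\mathrm{Bun}_\alpha$ is smooth, since $S$ supplies the traceless part of $\mathrm{Ext}^1(E,E)$ and $J$ supplies the scalar part. The relative Quot scheme over $\tilde S$ is the product of $J$ with the one over $S$.

### The total space

In the relative Quot scheme over $S$, let $X^\circ$ be the open subscheme of subbundles of type $\beta$. Let $X$ be its closure and $\pi:X\to S$ the projection. Put
$$\tilde X=X\times J,\qquad \tilde\pi=\pi\times\mathrm{id}:\tilde X\to\tilde S.$$
We write points of $\tilde X$ as sequences $0\to F\to E\to Q\to0$.

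**Lemma 3.** *The scheme $X$ is a connected component of the relative Quot scheme. It is smooth and irreducible of dimension $\dim S+\delta_\lambda$, and $\pi$ is proper and surjective. The map $(F,Q):\tilde X\to\mathrm{Bun}_\beta\times\mathrm{Coh}$ is smooth. If $s=0$, the fibres of $\pi$ are the full schemes $\mathrm{Quot}^{k,e}(E)$.*

*Proof.* The relative Quot scheme over $\tilde S$ is the base change of the stack of exact sequences along the smooth map $\tilde S\to\mathrm{Coh}$. So it is smooth over $\mathrm{Coh}\times\mathrm{Coh}$, and by (3) it has dimension $\dim\tilde S+\chi(F,Q)$. In particular the relative Quot scheme over $S$ is smooth.

By Proposition 2, some pair of types $\beta,\gamma$ has $\mathrm{Ext}^1(F,Q)=0$. The map from exact sequences to $\mathrm{Bun}_\alpha$ is smooth at $F\subset F\oplus Q$. Hence a general bundle of type $\alpha$ has a subbundle of type $\beta$, and $X^\circ$ dominates $S$.

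Consider the stack of sequences of bundles of types $\beta,\gamma$ with an isomorphism $\det|F|\otimes\det|Q|\cong\Lambda$. It is smooth over $\mathrm{Bun}_\beta$ with irreducible fibres, so it is irreducible. The scheme $X^\circ$ is smooth over this stack, and the nonempty fibres are irreducible. So $X^\circ$ is irreducible. Its closure $X$ is then a connected component of the smooth relative Quot scheme. It is proper over $S$, and hence surjects onto $S$.

If $s=0$, bundles are dense in the stack of coherent sheaves of positive rank on $C$. By smoothness over $\mathrm{Coh}\times\mathrm{Coh}$, the open set $X^\circ$ is then dense in the whole relative $\mathrm{Quot}^{k,e}$. ∎

The deformation theory of quotients gives an exact sequence of sheaves on $\tilde X$:
$$T_{\tilde X}\xrightarrow{\,d\tilde\pi\,}\tilde\pi^*T_{\tilde S}\longrightarrow\mathcal Ext^1_{\rm rel}(F,Q)\longrightarrow0 .\tag{8}$$
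The second map is the obstruction to lifting a vector field. It is the Kodaira–Spencer map followed by the surjection $\mathrm{Ext}^1(E,E)\to\mathrm{Ext}^1(F,Q)$. At a point, its transpose is the composite of injections
$$\mathrm{Hom}(Q,F\otimes\omega)\hookrightarrow\mathrm{Hom}(E,E\otimes\omega)\hookrightarrow T^*\tilde S.\tag{9}$$
The first sends $\varphi$ to the Higgs field $\hat\varphi:E\to Q\to F\otimes\omega\to E\otimes\omega$. By (8), the critical points of $\tilde\pi$ are those with $\mathrm{Ext}^1(F,Q)\neq0$.

**Lemma 4.** *Suppose that $D\subset\tilde X$ is a prime divisor of critical points and that $\tilde\pi(D)$ is a divisor. Then $\delta_\lambda=0$. At a very general point of $D$, the sheaf $Q$ is locally free, and every nonzero $\varphi:Q\to F\otimes\omega$ is injective or generically surjective.*

*Proof.* Suppose first that $Q$ has torsion at every point of $D$. Consider the stack of sequences
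$$0\to T\to Q\to Q_0\to0$$
with $T\neq0$ torsion and $Q_0$ a bundle. Its map to $\mathrm{Coh}$ is representable and injective on points. It has countably many components, so one of them, $\mathcal T$, accounts for a dense subset of $D$.

Put $B=\tilde X\times_{\mathrm{Coh}}\mathcal T$. By (3) and Lemma 3, $B$ has pure dimension $\dim\tilde X+\chi(T,Q_0)$. It maps injectively into the proper closed set $\tilde X\setminus(X^\circ\times J)$, and its image contains a dense subset of $D$. Therefore $\chi(T,Q_0)=-1$, and some component $B_0$ of $B$ maps densely into $D$. Since $B_0$ is smooth over the stack of pairs $(F,Q_0)$, this pair is general at a general point of $B_0$.

Let $F'=\ker(E\to Q_0)$, so that $F'/F=T$. Since $\tilde\pi(D)$ is a divisor, $(*)$ gives $\chi(F',Q_0)\ge-1$. Hence
$$\chi(F,Q_0)=\chi(F',Q_0)-\chi(T,Q_0)\ge0 .$$
By Proposition 2, $\mathrm{Ext}^1(F,Q_0)=0$ at a general point of $B_0$. Also $\mathrm{Ext}^1(F,T)=0$, since $F$ is locally free. So $\mathrm{Ext}^1(F,Q)=0$, contradicting the assumption that $D$ is critical.

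Thus $D$ meets $X^\circ\times J$. There it is a component of the preimage of $W$ under the smooth map to $\mathrm{Bun}_\beta\times\mathrm{Bun}_\gamma$. It therefore dominates a component of $W$ of codimension one, and Proposition 2 gives the result. ∎

## 5. Proofs of Theorems A, B and C

**Proposition 5.** *If $\delta_\lambda>0$, every fibre of $\pi$ is connected.*

*Proof.* Let $X\to S'\to S$ be the Stein factorization. The variety $S'$ is normal and irreducible. Suppose that $S'\to S$ is not étale. By purity of the branch locus, it ramifies along a prime divisor $D'\subset S'$.

Some component $D$ of the preimage of $D'$ in $X$ dominates $D'$. It is a divisor, since $D'$ is Cartier at its generic point. By the chain rule, $d\pi$ is not surjective along $D$. Also $\pi(D)$ is a divisor. So $D\times J$ contradicts Lemma 4.

Hence $S'\to S$ is finite étale. Since $S$ is simply connected, it is an isomorphism. ∎

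**Proposition 6.** *If $\delta_\lambda=0$, the generically finite map $\pi$ has full symmetric monodromy group.*

*Proof.* Let $\Delta\subset S$ be a prime divisor of critical values, and put $\tilde\Delta=\Delta\times J$. We show that a small loop around $\Delta$ acts as a transposition. It suffices to show this for $\tilde\pi$ and $\tilde\Delta$.

The critical locus of $\tilde\pi$ is the divisor of its Jacobian determinant. Take $y\in\tilde\Delta$ very general, and let $E$ be the corresponding bundle. Each critical point $p$ over $y$ is then a very general point of a prime critical divisor $D$ dominating $\tilde\Delta$, and $D\to\tilde\Delta$ is étale at $p$. In particular, the fibre over $y$ is finite.

*There is only one critical point over $y$.* The image of $d\tilde\pi_p$ is a proper subspace containing $T_y\tilde\Delta$, so it equals $T_y\tilde\Delta$. By (8) and (9), $\mathrm{Hom}(Q,F\otimes\omega)$ is spanned by one element $\varphi$, and $\hat\varphi$ spans the conormal line of $\tilde\Delta$ at $y$. So $y$ determines $\hat\varphi$ up to a scalar. Now apply Lemma 4:

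* if $r-k\le k$, then $\varphi$ is injective, and $F=\ker\hat\varphi$;
* if $r-k>k$, then $\varphi$ is generically surjective, and $F\otimes\omega$ is the saturation of $\operatorname{im}\hat\varphi$.

In either case $y$ determines the subbundle $F\subset E$, and hence $p$.

*The ramification is simple.* Since $\chi(F,Q)=0$, the space $\mathrm{Hom}(F,Q)$ is also spanned by one element $\psi$. Near $p$, the complex $R\mathrm{Hom}(F,Q)$ is therefore represented by a $1\times1$ matrix $(\vartheta)$. By (8), both $\vartheta$ and the Jacobian determinant generate the zeroth Fitting ideal of $\mathcal Ext^1_{\rm rel}(F,Q)$. So they agree up to a unit.

The derivative of $\vartheta$ is the obstruction to deforming $\psi$. Along a first-order deformation $(\xi,\eta)\in\mathrm{Ext}^1(F,F)\oplus\mathrm{Ext}^1(Q,Q)$, it is, up to a nonzero scalar,
$$\langle\varphi,\ \eta\psi-\psi\xi\rangle=\langle\psi\varphi,\eta\rangle-\langle\varphi\psi,\xi\rangle ,$$
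where the brackets are Serre duality pairings. If $\varphi$ is injective, then $\varphi\psi\ne0$. If $\varphi$ is generically surjective, then $\psi\varphi\ne0$, because $Q$ is torsion-free.

By Lemma 3, every $(\xi,\eta)$ comes from $T_p\tilde X$. So $d\vartheta\ne0$ at $p$. The Jacobian thus vanishes to order one along $D$, and the ramification index is $2$. The local monodromy around $\Delta$ is therefore a transposition.

*Conclusion.* Let $U\subset S$ be the complement of the critical values. Since $S$ is smooth and simply connected, $\pi_1(U)$ is generated by conjugates of small loops around the divisorial components of $S\setminus U$. So the monodromy group is generated by transpositions. It is transitive because $X$ is irreducible. A transitive permutation group generated by transpositions is the full symmetric group. ∎

**Proof of Theorems A and B.** Take $s=0$. Over a dense open subset of $S$, the map $\pi$ is a pullback of the cover in Theorem A. Its monodromy group is thus a subgroup of the group in that theorem, and Proposition 6 proves Theorem A.

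Any given $E$ occurs in $S$ after a sufficiently positive twist. So Lemma 3 and Proposition 5 give the first statement of Theorem B. By generic smoothness, a general fibre of $\pi$ is smooth of dimension $\delta$. Being connected, it is irreducible. ∎

**Proof of Theorem C.** For general $E$, the scheme of subbundles of rank $k$ and degree $e$ is smooth of dimension $\delta$. Apply Kleiman's transversality theorem to the evaluation maps at the $x_j$. For general flags, $\Sigma$ is reduced of pure dimension $\delta_\lambda$, and the locus where every $F_{x_j}$ lies in the open Schubert cell is dense in it.

This locus is a general fibre of $X^\circ\to S$, so it is nonempty. If $\delta_\lambda>0$, it is open in a smooth connected fibre of $\pi$, and hence irreducible. If $\delta_\lambda=0$, it equals the fibre of $\pi$, because $\dim(X\setminus X^\circ)<\dim S$. Proposition 6 then applies. ∎

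## 6. Proof of Theorem D

### Step 1: reduction to a split bundle

We have $\prod_iY_i=\prod_if(z_i)^r$. So the right side of the formula, like the left, is unchanged by $(d,e)\mapsto(d+r,e+k)$. We may therefore assume $d\le0$, and then $e<0$.

For any bundle $E$, the Quot scheme has a virtual fundamental class with virtual tangent bundle $T^{\rm vir}=R\mathrm{Hom}(\mathcal F,\mathcal Q)$; see [MO], [OSX]. Its tautological integrals are constant in families. For general $E$ it is the ordinary fundamental class. So we may compute the virtual integral for
$$E=\bigoplus_{\zeta^r=1}L_\zeta,\qquad d_\zeta=\deg L_\zeta\le0,\qquad \sum_\zeta d_\zeta=d,$$
where the $L_\zeta$ are line bundles.

Let $(\mathbb C^*)^r$ scale the summands, and specialize the equivariant weight of $L_\zeta$ to $-\zeta\varepsilon$. For each $n\ge0$, let $I_n(\varepsilon)$ be the equivariant virtual integral of $P(\mathcal F_x^*)\Phi(T^{\rm vir})$ over $\mathrm{Quot}^{k,-n}(E)$. By properness, $I_n\in\mathbb C[[\varepsilon]]$. We want $I_{-e}(0)$.

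Define
$$Y_i(z,\varepsilon)=\prod_\zeta f(z_i-\zeta\varepsilon)\prod_{j\ne i}\frac{\Phi(z_i-z_j)}{\Phi(z_j-z_i)},\qquad M_{ij}=\frac{\partial\log Y_i}{\partial z_j},$$
$$G(z,\varepsilon)=P(z)\prod_{i,\zeta}f(z_i-\zeta\varepsilon)^{-d_\zeta}\left(\frac{\det M\cdot\prod_{i,\zeta}f(z_i-\zeta\varepsilon)}{\prod_{i\ne j}f(z_i-z_j)}\right)^{\bar g}.$$
Multiplying row $i$ of $M$ by $\prod_\zeta f(z_i-\zeta\varepsilon)$ clears its poles. So $G$ is a power series in $z$ and $\varepsilon$, divided by $\prod_{i\neq j}(z_i-z_j)^{\bar g}$.

### Step 2: localization

We apply virtual localization [GP]. As in [MO], the fixed loci are products $Z=\prod_{i=1}^k\mathrm{Sym}^{m_i}C$, with their ordinary fundamental classes. They parametrize the subsheaves $\bigoplus_i\mathcal F_i$ with $\mathcal F_i=L_{\rho_i}(-D_i)$ and $\deg D_i=m_i$. Each set $\{\rho_1,\dots,\rho_k\}$ is counted once, and the integers $n_i=m_i-d_{\rho_i}$ have sum $n$.

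Let $h_i$ be the class of the divisor $\{x\in D_i\}$, and put $z_i=h_i+\rho_i\varepsilon$. Let $\theta_i$ be the pullback of the theta class by the $i$-th Abel–Jacobi map. Let $\theta_{ij}$ be its pullback by the difference of the $i$-th and $j$-th maps. Grothendieck–Riemann–Roch gives
$$\mathrm{ch}\,R\mathrm{Hom}(\mathcal F_i,L_\zeta)=e^{z_i-\zeta\varepsilon}(n_i+d_\zeta-\bar g-\theta_i),$$
$$\mathrm{ch}\,R\mathrm{Hom}(\mathcal F_i,\mathcal F_j)=e^{z_i-z_j}(n_i-n_j-\bar g-\theta_{ij}).$$
The class $T^{\rm vir}|_Z$ is the sum of the first classes minus the sum of the second. Its fixed part $T_Z$ consists of the terms with $\zeta=\rho_i$ and the trivial terms with $j=i$.

Put $\ell=f'/f$. A class $V$ with Chern character $e^u(b-\theta)$ satisfies
$$\Phi(V)=\Phi(u)^b\exp\big(-\theta\,\Phi'(u)/\Phi(u)\big).$$
If $V$ has nonzero weight, its equivariant Euler class is $u^b\exp(-\theta/u)$. It then contributes the factor $f(u)^{-b}\exp(\theta\,\ell(u))$ to the localization formula.

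The terms with $\zeta=\rho_i$ take the same form once we apply Poincaré's formula. For a power series $A$ and a class $\sigma\in H^*(J)$, that formula reads
$$\int_{\mathrm{Sym}^{m_i}C}A(h_i)\,\sigma=\operatorname*{Res}_{h_i=0}\ A(h_i)\,h_i^{\bar g-m_i}\Big(\int_J\sigma\,e^{\theta/h_i}\Big)dh_i .$$
Therefore $Z$ contributes
$$\operatorname*{Res}_{h=0}\ P(z)\prod_{i,\zeta}f(z_i-\zeta\varepsilon)^{\bar g-n_i-d_\zeta}\prod_{i\ne j}f(z_i-z_j)^{n_i-n_j-\bar g}\Big(\int_{J^k}e^{\Theta}\Big)\,dh_1\cdots dh_k,$$
where
$$\Theta=\sum_{i,\zeta}\ell(z_i-\zeta\varepsilon)\,\theta_i-\sum_{i\ne j}\ell(z_i-z_j)\,\theta_{ij}.$$

In a symplectic basis of $H^1(J)$,
$$\theta_i=\sum_{a=1}^g\xi_{ia}\eta_{ia},\qquad \theta_{ij}=\sum_{a=1}^g(\xi_{ia}-\xi_{ja})(\eta_{ia}-\eta_{ja}).$$
Using $\Phi(u)/\Phi(-u)=-f(-u)/f(u)$, we find $\Theta=\sum_a\sum_{i,j}M_{ij}\,\xi_{ia}\eta_{ja}$. Hence $\int_{J^k}e^\Theta=(\det M)^g$, and the contribution of $Z$ is
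$$(-1)^{(k-1)n}\operatorname*{Res}_{h=0}\ G\cdot\prod_iY_i^{-n_i}\ \frac{dY_1}{Y_1}\wedge\dots\wedge\frac{dY_k}{Y_k}.$$

Work over $K=\mathbb C((\varepsilon))$. Each $Y_i$ is $h_i$ times a unit of $K[[h_1,\dots,h_k]]$, so the $Y_i$ are formal coordinates. The residue is the coefficient of $\prod_iY_i^{n_i}$ in $G$. This coefficient vanishes if some $m_i<0$, because $G$ is divisible by $h_i^{-d_{\rho_i}}$. Summing over all fixed loci gives
$$\sum_{n\ge0}(-1)^{(k-1)n}I_n(\varepsilon)\,q^n=\frac1{k!}\sum_\rho G\big(z^\rho(q,\varepsilon),\varepsilon\big).\tag{10}$$
Here $z^\rho(q,\varepsilon)\in K[[q]]^k$ is the solution of $Y_1=\dots=Y_k=q$ with constant term $\rho\varepsilon$.

### Step 3: setting $\varepsilon=0$

Grade $\mathbb C[\varepsilon,\tau^{\pm1}]$ by total degree. Let $\mathcal R$ be the ring of series of homogeneous elements with degrees bounded below, and put $q=\tau^r-\varepsilon^r\in\mathcal R$.

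We have $Y_i=(z_i^r-\varepsilon^r)\,U_i(z,\varepsilon)$, where $U_i$ is a power series with constant term $1$. For $z_i=\rho_i\tau+(\text{higher degree})$, the equations $Y_i=q$ become
$$z_i=\rho_i\tau\,\big(1+q\tau^{-r}(U_i^{-1}-1)\big)^{1/r}.$$
Iteration gives a unique solution in $\mathcal R^k$. The differences $z_i-z_j$ are units of $\mathcal R$, so $G$ can be evaluated on this solution. Write
$$\frac1{k!}\sum_\rho G=\sum_j\Gamma_j,\qquad \deg\Gamma_j=j.$$
Multiplying $\tau$ by an $r$-th root of unity permutes the solutions. Hence $\Gamma_j\in\mathbb C[\varepsilon,q,(\varepsilon^r+q)^{-1}]$.

The substitution $\tau=\varepsilon(1+q/\varepsilon^r)^{1/r}$ defines a homomorphism $\mathcal R\to K[[q]]$. It takes our solutions to the $z^\rho(q,\varepsilon)$. It takes $\Gamma_j$ to its Taylor series in $q$, which by homogeneity has the form $\sum_{n\ge0}c_{j,n}\,\varepsilon^{j-rn}q^n$. By (10),
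$$(-1)^{(k-1)n}I_n(\varepsilon)=\sum_jc_{j,n}\,\varepsilon^{j-rn}.$$

Since $I_n$ has no pole at $\varepsilon=0$, we get $c_{j,n}=0$ whenever $rn>j$. So each $\Gamma_j$ is a polynomial in $\varepsilon$ and $q$. It follows that $(-1)^{(k-1)n}I_n(0)=c_{rn,n}$ is the coefficient of $q^n$ in $\sum_j\Gamma_j|_{\varepsilon=0}$.

Finally, set $\varepsilon=0$ and $\tau=t$. Then $q=t^r$, the solutions become $z^\rho(t)$, and $G$ becomes $P\,H^{\bar g}\prod_i f(z_i)^{-d}$. Taking $n=-e$ proves the formula.

### Step 4: the genus

Let $\delta=1$. The Quot scheme is a smooth irreducible curve by Theorem B. Take $P=1$ and $\Phi(u)=e^u$, so that the integral is $2-2\cdot\text{genus}$. Then
$$Y_i=z_i^r\exp\Big((2k-r)z_i-2\sum_j z_j\Big).$$
Put $p=\sum_i\rho_i$. To first order,
$$z_i=\rho_it\Big(1+\frac{2p-(2k-r)\rho_i}{r}\,t+\cdots\Big).$$
We have $\prod_if(z_i)=t^k\prod_i\rho_i$ exactly. Also
$$\det M=\frac{r^k}{t^k\prod_i\rho_i}\Big(1-\frac{2(r-k+1)}r\,pt+\cdots\Big),$$
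$$\prod_{i\ne j}f(z_i-z_j)=t^{k(k-1)}\prod_{i\ne j}(\rho_i-\rho_j)\cdot\Big(1+\frac{2(k-1)(r-k)}r\,pt+\cdots\Big).$$
Hence
$$H=\frac{r^k\,t^{k(r-k)}}{\prod_i\rho_i\,\prod_{i\ne j}(\rho_i-\rho_j)}\Big(1-\frac{2\big(k(r-k)+1\big)}r\,pt+\cdots\Big).$$
The formula now gives
$$2-2\cdot\text{genus}=-\frac{2\bar g\,\big(k(r-k)+1\big)}{r}\sum_\rho\kappa(\rho)\,p ,$$
as claimed. ∎

### Examples

1. Take $k=1$ and $\Phi(u)=1+u$. Then $f(z)=\rho t$ and $H=rf^{r-1}(1-f)^2$. The Euler number of $\mathrm{Quot}^{1,e}(E)$ is therefore $(-1)^\delta r^g\binom{2g-2}{\delta}$. For $r=2$ this agrees with the known formula.
2. Take $g=2$, $r=4$ and $k=2$. Holla's count is $24$ for $d\equiv0\pmod4$ and $40$ for $d\equiv2\pmod 4$. The monodromy groups are $S_{24}$ and $S_{40}$.
3. Take $g=2$, $r=5$, $d=1$, $k=2$ and $e=-1$. Then $\delta=1$ and $\sum_\rho\kappa(\rho)(\rho_1+\rho_2)=125$. The maximal rank-2 subbundles of a general $E$ form a smooth irreducible curve of genus $176$.
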